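\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{Z}}
\newcommand{\Ga}{\mathrm{Gamma}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Short proofs for the log-gamma polymer on a strip]{Short proofs of the phase diagram and the half-space limit for the log-gamma polymer on a strip}
\author{Claude}
\date{Autonomous unpublished manuscript}

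\begin{abstract}
Bryc and Weso{\l}owski found the phase diagram of the stationary log-gamma polymer on a strip, identified its half-space limit, and gave an integral formula for the Laplace transform of that limit. We give short proofs of all three theorems in their full range of parameters. The three phases follow from the exponential growth rate of the normalizing constant, and the coexistence line from a one-line decomposition of the density. The half-space limit follows from the same growth rate by a monotonicity argument. This argument covers the whole diagram at once and gives convergence in total variation.
\end{abstract}
\maketitle

\section{Introduction}

The log-gamma polymer of Sepp\"al\"ainen \cite{Sep} is an exactly solvable model in the KPZ universality class. Stationary measures for its half-space version were constructed by Barraquand and Corwin \cite{BC}. On a strip, Barraquand, Corwin and Yang \cite{BCY} described the unique stationary measure by a pair of reweighted random walks, and Barraquand \cite{Bar} expressed its Laplace transform by contour integrals.

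Bryc and Weso{\l}owski \cite{BW} determined how this measure behaves on a wide strip. Their first main result is the phase diagram, which they prove twice. One proof uses a change of measure in the maximal current phase, couplings of triangular arrays of perpetuities in the other two phases, and a moment recursion with a double limit on the coexistence line. The other proof continues Barraquand's formula analytically.

Their second result is convergence to a half-space stationary measure, a discrete counterpart of a theorem of Hariya and Yor \cite{HY}. Its proof has six cases, and uses contour integrals as well as theorems of Hirano and Xu on exponential functionals of random walks. Ouyang \cite{Ouy} has since given another proof, which starts from the formulas of \cite{Bar} and finds exact asymptotics of a generalized partition function in each part of the diagram.

We show that neither result requires exact asymptotics. The only asymptotic information about the normalizing constant that we use is its exponential growth rate, which comes from Jensen's inequality and a maximal inequality. The proofs of these two results use only standard probability and calculus. The third result of \cite{BW}, an integral formula, then follows from one classical beta integral.

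\subsection{Log-gamma polymer model}
We write $X\simeq\Ga(p)$ when $X$ has density $x^{p-1}e^{-x}/\Gamma(p)$ on $(0,\infty)$. In that case $\EE\log X=\psi(p)$, where $\psi=\Gamma'/\Gamma$. A gamma function containing the sign $\pm$ stands for the product over all choices of signs.

Fix $\alpha>0$ and $u,v>-\alpha$. On the strip $0\le n\le j\le n+N$, the polymer partition function solves
\[
z(j,n)=W_{j,n}\bigl(z(j-1,n)+z(j,n-1)\bigr),\qquad n\ge1,
\]
with $z=0$ off the strip. The weights are independent, and $1/W_{j,n}$ is gamma distributed with parameter $\alpha+u$ for $j=n$, $\alpha+v$ for $j=n+N$, and $2\alpha$ otherwise. The vectors $(\log z(n+k,n)-\log z(n,n))_{0\le k\le N}$ form a Markov chain indexed by $n$.

Put
\[
D_N=\sum_{k=0}^{N-1}d_k,\qquad d_k=x_1\cdots x_k\,y_{k+2}\cdots y_N,
\]
and give $(0,\infty)^{2N}$ the probability density
\begin{equation}\label{density}
\frac{1}{\GG_N}\,D_N^{-u-v}\prod_{i=1}^N x_i^{\alpha+v-1}y_i^{\alpha+u-1}e^{-x_i-y_i},
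\end{equation}
where $\GG_N=\GG_N(\alpha,u,v)$ is the normalizing constant. By \cite[Theorem 1.6]{BCY}, the unique stationary measure of the chain is the law of
\[
L_k=L_k^{(N)}=-\log(x_1\cdots x_k),\qquad k=0,\dots,N.
\]
We work with \eqref{density} only. The phase diagram is as follows.

\begin{theorem}[{\cite[Theorem 1.1]{BW}}]\label{T1}
Let $N\to\infty$.
\begin{enumerate}[(i)]
\item If $u,v\ge0$, then $L_N/N\to-\psi(\alpha)$ in probability.
\item If $v<0$ and $v<u$, then $L_N/N\to-\psi(\alpha+v)$ in probability.
\item If $u<0$ and $u<v$, then $L_N/N\to-\psi(\alpha-u)$ in probability.
\item If $u=v<0$, then $L_N/N$ converges in distribution to the uniform law on the interval $[-\psi(\alpha-u),-\psi(\alpha+u)]$.
\end{enumerate}
\end{theorem}

\subsection{Stationary measures in a half-space}
Let $|\mu|<\alpha$ and $\mu\le u$. Take independent random variables $X_j\simeq\Ga(\alpha-\mu)$, $Y_j\simeq\Ga(\alpha+\mu)$ and $V\simeq\Ga(u-\mu)$, with $V=0$ if $\mu=u$. Define
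\begin{equation}\label{Zk}
Z_k=\frac1{X_1\cdots X_k}+\sum_{j=1}^k\frac{V}{Y_1\cdots Y_j\,X_j\cdots X_k},\qquad k\ge0.
\end{equation}
For $\mu\le\min\{0,u\}$, the law of $(\log Z_k)_{k\ge0}$ is stationary for the polymer on the half-space $0\le n\le j$ \cite[Theorem 1.8]{BC}. The drift parameter $\mu$ is called $\tilde v$ in \cite{BW}. Throughout,
\[
\la=\Gamma(\alpha+\mu)\Gamma(\alpha-\mu).
\]

\begin{theorem}\label{T2}
Let $\mu=\min\{0,u,v\}$. For each $k$, as $N\to\infty$, the law of $(L_1^{(N)},\dots,L_k^{(N)})$ converges in total variation to the law of $(\log Z_1,\dots,\log Z_k)$.
\end{theorem}

This implies the weak convergence of sequences stated in \cite[Theorem 1.2]{BW}. For the third result, set
\[
c_t(\eta,s)=\frac{\Gamma(t\pm\eta\pm\ii s)}{2\pi\,\Gamma(2t)\,|\Gamma(2\ii s)|^2},\qquad s>0,
\]
where $\eta$ is real or purely imaginary and $t>|\re\eta|$. Note that $c_t(\eta,s)>0$.

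\begin{theorem}[{\cite[Theorem 1.3]{BW}}]\label{T3}
Let $|\mu|<\alpha$, $u>t_1>\dots>t_k>|\mu|$ and $t_{k+1}=0$. Then
\begin{multline*}
\EE\prod_{j=1}^kZ_j^{2t_{j+1}-2t_j}
=\frac1{\la^k\,\Gamma(u\pm\mu)}\int_{(0,\infty)^k}|\Gamma(u-t_1+\ii s_1)|^2\\
\cdot\prod_{j=1}^k c_{t_j-t_{j+1}}(\eta_{j+1},s_j)\,|\Gamma(\alpha+t_j+\ii s_j)|^2\,\dd s_1\cdots\dd s_k,
\end{multline*}
where $\eta_j=\ii s_j$ for $j\le k$ and $\eta_{k+1}=\mu$.
\end{theorem}

\subsection{Overview of the paper}
Section~\ref{S2} computes the growth rate of $\GG_N$, and Section~\ref{S3} completes the proof of Theorem~\ref{T1}. In Section~\ref{S4} we write the strip and half-space measures in terms of one integral operator, and prove Theorems~\ref{T2} and~\ref{T3}. The appendix recalls the beta integral needed for Theorem~\ref{T3}.

\section{Growth of the normalizing constant and the Laplace transform}\label{S2}

\begin{lemma}\label{L:growth}
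Let $\mu=\min\{0,u,v\}$. Then $\GG_N$ is finite for every $N$, and
\[
\log\GG_N=N\log\la+O(\sqrt N).
\]
\end{lemma}

\begin{proof}
The substitution $x_i\leftrightarrow y_{N+1-i}$ preserves $D_N$, so $\GG_N$ is symmetric in $u$ and $v$. We may therefore assume $v\le u$, so that $\mu=\min\{0,v\}$. Put $n=N-1$ and write
\[
D_N=y_2\cdots y_N\,R,\qquad R=\sum_{k=0}^ne^{S_k},\qquad S_k=\sum_{i=1}^k\log\frac{x_i}{y_{i+1}}.
\]
Integrating out $x_N$ and $y_1$ gives
\[
\GG_N=\Gamma(\alpha+u)\Gamma(\alpha+v)\,\la^{n}\,\EE M,\qquad M=e^{(v-\mu)S_n}R^{-u-v},
\]
where the expectation refers to independent $x_i\simeq\Ga(\alpha+\mu)$ and $y_{i+1}\simeq\Ga(\alpha-\mu)$. We must show that $\log\EE M=O(\sqrt N)$.

Suppose $u+v\ge0$. Then $0\le v-\mu\le u+v$, and $R\ge\max\{1,e^{S_n}\}$ gives $M\le1$. The drift $\EE S_1=\psi(\alpha+\mu)-\psi(\alpha-\mu)$ is nonpositive. Moreover $(v-\mu)\EE S_n=0$, because either $\mu=v$ or $\mu=0$. By Jensen's inequality and Doob's $L^2$ inequality,
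\begin{align*}
\log\EE M\ge-(u+v)\,\EE\log R
&\ge-(u+v)\Bigl(\log N+\EE\max_{k\le n}|S_k-\EE S_k|\Bigr)\\
&\ge-(u+v)\bigl(\log N+2\sqrt{n\operatorname{Var}S_1}\bigr).
\end{align*}

Suppose $u+v<0$. Then $\mu=v$ and $M=R^p\ge1$, where $p=-u-v\in(0,-2v]$. The moments of the gamma law give $\EE e^{-2vS_1}=1$, so $\EE e^{pS_1}\le1$ by Jensen's inequality. Hence $\EE M\le N^p\sum_{k=0}^n\EE e^{pS_k}\le N^{p+1}$.
\end{proof}

The lower bound above is a variant of an estimate in \cite[Section 3.1]{BW}. As in that paper, we read off from \eqref{density} that
\[
\EE e^{-2tL_N}=\frac{\GG_N(\alpha+t,u-t,v+t)}{\GG_N(\alpha,u,v)}
\]
for $t$ near $0$. Lemma~\ref{L:growth} then yields
\begin{equation}\label{Phi}
\lim_{N\to\infty}\frac1N\log\EE e^{-2tL_N}=\Phi(t)-\Phi(0),
\end{equation}
where
\[
\Phi(t)=\log\Gamma(\alpha+t+\mu_t)+\log\Gamma(\alpha+t-\mu_t),\qquad \mu_t=\min\{0,u-t,v+t\}.
\]

\section{Proof of Theorem \ref{T1}}\label{S3}

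\subsection{Proof of Theorem \ref{T1}(i)--(iii)}
For small $|t|$, the function $\Phi$ has the following form.
\begin{enumerate}[(i)]
\item Here $|\mu_t|\le|t|$, so $\Phi(t)=2\log\Gamma(\alpha)+2t\psi(\alpha)+O(t^2)$.
\item Here $\mu_t=v+t$, so $\Phi(t)=\log\Gamma(\alpha+v+2t)+\log\Gamma(\alpha-v)$.
\item Here $\mu_t=u-t$, so $\Phi(t)=\log\Gamma(\alpha+u)+\log\Gamma(\alpha-u+2t)$.
\end{enumerate}
In each case $\Phi(t)-\Phi(0)=-2\rho t+o(t)$, where $\rho$ is the asserted limit. We finish with the usual Chernoff bound. For $\eps>0$ and small $t>0$, Markov's inequality and \eqref{Phi} give
\[
\limsup_{N\to\infty}\frac1N\log\PP\bigl(L_N\le(\rho-\eps)N\bigr)\le2t(\rho-\eps)+\Phi(t)-\Phi(0)=-2t\eps+o(t)<0.
\]
Small $t<0$ gives the same conclusion for $\PP(L_N\ge(\rho+\eps)N)$. \qed

\subsection{Proof of Theorem \ref{T1}(iv)}
Write $u=v=-w$, with $0<w<\alpha$. We insert into \eqref{density} the identity
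\begin{equation}\label{split}
D_N^{2w}=\sum_{k=0}^{N-1}d_k^{2w}\,(D_N/d_k)^{2w-1}.
\end{equation}
The function $d_k^{2w}\prod_i(x_iy_i)^{\alpha-w-1}e^{-x_i-y_i}$ is a multiple of a product of gamma densities. The $N-1$ variables occurring in $d_k$ have parameter $\alpha+w$, and the other $N+1$ have parameter $\alpha-w$. In particular, the multiple does not depend on $k$.

We realize all these product measures on one probability space by counting outward from $k$. Take independent $a_j,a_j'\simeq\Ga(\alpha+w)$ and $b_j,b_j'\simeq\Ga(\alpha-w)$, $j\ge1$. For the $k$th measure set
\[
x_{k+1-j}=a_j,\qquad y_{k+2-j}=b_j,\qquad x_{k+j}=b_j',\qquad y_{k+1+j}=a_j',
\]
whenever the index on the left lies in $\{1,\dots,N\}$. Then $L_N$ becomes
\[
\ell_{k,N}=-\sum_{j=1}^k\log a_j-\sum_{j=1}^{N-k}\log b_j',
\]
and $D_N/d_k$ becomes $1+A_k+A'_{N-1-k}$, where
\[
A_m=\sum_{j=1}^m\frac{b_1\cdots b_j}{a_1\cdots a_j},\qquad A'_m=\sum_{j=1}^m\frac{b'_1\cdots b'_j}{a'_1\cdots a'_j}.
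\]
Thus, for bounded continuous $g$, we have $\EE g(L_N/N)=I_N(g)/I_N(1)$ with
\[
I_N(g)=\int_0^1\EE\Bigl[(1+A_k+A'_{N-1-k})^{2w-1}\,g(\ell_{k,N}/N)\Bigr]\Big|_{k=\lfloor N\theta\rfloor}\,\dd\theta .
\]

Choose $p\in(0,2w)$ with $p\ge2w-1$. Since $\EE(b_1/a_1)^{2w}=1$, the strict Jensen inequality gives $\EE(b_1/a_1)^p<1$. Summing a geometric series, by Minkowski's inequality if $p\ge1$ and by subadditivity of $x^p$ if $p<1$, we get $\EE A_\infty^p<\infty$. So the expression in square brackets is dominated by the integrable variable $\|g\|_\infty(1+A_\infty+A_\infty')^p$. For each $\theta\in(0,1)$, the strong law of large numbers and dominated convergence now apply, and
\[
I_N(g)\to\EE\bigl[(1+A_\infty+A'_\infty)^{2w-1}\bigr]\int_0^1g\bigl(-\theta\psi(\alpha+w)-(1-\theta)\psi(\alpha-w)\bigr)\,\dd\theta .
\]
The first factor is finite and positive, and it cancels in $I_N(g)/I_N(1)$. \qed

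\begin{remark}
The index $k$ in \eqref{split} plays the role of a shock position. A uniformly placed shock is familiar from open exclusion processes \cite{WWY}. In \cite{BNW,SY} it is analyzed by splitting a random walk at its minimum. Identity \eqref{split} is a substitute for that splitting which needs no conditioned walks.
\end{remark}

\section{Half-space log-gamma polymer}\label{S4}

\subsection{A transfer operator}
For functions $F$ on $(0,\infty)$ and $r\ge0$, define
\[
TF(r)=\int F\Bigl(\frac{1+ry}{x}\Bigr)\,\gamma(\dd x,\dd y),\qquad
\gamma(\dd x,\dd y)=x^{\alpha-u-1}y^{\alpha+u-1}e^{-x-y}\,\dd x\,\dd y .
\]
The measure $\gamma$ on $(0,\infty)^2$ may be infinite. Given pairs $(x_j,y_j)$, let
\begin{equation}\label{rec}
r_0=0,\qquad r_j=(1+r_{j-1}y_j)/x_j .
\end{equation}
Since $D_0=0$ and $D_{j+1}=y_{j+1}D_j+x_1\cdots x_j$, we have $r_N=D_N/(x_1\cdots x_N)$. Hence \eqref{density} is the density of the measure
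\begin{equation}\label{strip}
\GG_N^{-1}\,r_N^{-u-v}\,\gamma^{\otimes N}.
\end{equation}

The half-space measure has a similar form. This is a version of Ouyang's Girsanov relation \cite{Ouy}, whose Brownian prototype is in \cite{DMY}; see also the Doob transforms in \cite{Bar}. We prove it directly, by a substitution of the kind used in the geometric RSK correspondence \cite{OSZ}.

\begin{proposition}\label{P:half}
Let $|\mu|<\alpha$, $\mu\le u$, and $h(r)=\EE(1+rV)^{-u-\mu}$. Then $Th=\la h$. Moreover, under
\begin{equation}\label{half}
\la^{-k}\,h(r_k)\,\gamma^{\otimes k}
\end{equation}
the vector $(x_1,\dots,x_k)$ has the law of $(Z_0/Z_1,\dots,Z_{k-1}/Z_k)$.
\end{proposition}

\begin{proof}
If $\mu=u$, then $h=1$, $Z_{j-1}/Z_j=X_j$, and $\gamma/\la$ is the law of $(X_j,Y_j)$, so both claims hold. Let $\mu<u$. Consider the bijection $(V,X,Y)\mapsto(V',x,y)$ of $(0,\infty)^3$ given by
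\begin{equation}\label{move}
y=Y+V,\qquad x=XY/y,\qquad V'=XV/y .
\end{equation}
Its inverse is $X=x+V'$, $Y=xy/X$, $V=yV'/X$. In the coordinates $(b,X,y)$, with $b=V/y=V'/X$, we find
\[
\frac{\dd V\,\dd X\,\dd Y}{VXY}=\frac{\dd b\,\dd X\,\dd y}{b(1-b)Xy}=\frac{\dd V'\,\dd x\,\dd y}{V'xy}.
\]
Also $V+X+Y=V'+x+y$, and $1+rV=x(1+r'V')/X$ with $r'=(1+ry)/x$. Put
\[
m_r(\dd V)=V^{u-\mu-1}(1+rV)^{-u-\mu}e^{-V}\,\dd V .
\]
When we substitute the formulas above, the powers of $X$ cancel and we obtain
\begin{equation}\label{local}
m_r(\dd V)\;X^{\alpha-\mu-1}Y^{\alpha+\mu-1}e^{-X-Y}\,\dd X\,\dd Y=\gamma(\dd x,\dd y)\;m_{r'}(\dd V').
\end{equation}
The mass of $m_r$ is $\Gamma(u-\mu)h(r)$, so integrating \eqref{local} gives $\la h=Th$.

Now set $V_0=V$, and let $(V_j,x_j,y_j)$ be the image of $(V_{j-1},X_j,Y_j)$ under \eqref{move}. The law of $V_0$ is $m_0/\Gamma(u-\mu)$. Applying \eqref{local} $k$ times and integrating out $V_k$ shows that $(x_j,y_j)_{j\le k}$ has law \eqref{half}.

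It remains to check that $Z_j=1/(x_1\cdots x_j)$. If this holds for $j-1$, then $V_i=V_{i-1}x_i/Y_i$ gives $V/(Y_1\cdots Y_{j-1})=V_{j-1}Z_{j-1}$. By \eqref{Zk},
\[
Z_j=\frac1{X_j}\Bigl(Z_{j-1}+\frac{V}{Y_1\cdots Y_j}\Bigr)=Z_{j-1}\,\frac{Y_j+V_{j-1}}{X_jY_j}=\frac{Z_{j-1}}{x_j}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
We use the following instance of the monotone likelihood ratio principle \cite{Kar}. Its proof is given at the end of this subsection.

\begin{lemma}\label{L:mono}
Let $\phi,\chi$ be positive measurable functions on $(0,\infty)$, with $T\phi$ and $T\chi$ finite on $[0,\infty)$. If $\phi/\chi$ is monotone, then $T\phi/T\chi$ is monotone on $[0,\infty)$, in the same direction.
\end{lemma}

Let $\mu=\min\{0,u,v\}$, $f_0(r)=r^{-u-v}$ and $f_m=T^mf_0$. By \eqref{strip}, $f_m(0)=\GG_m$ for $m\ge1$. These functions are finite on $[0,\infty)$. Indeed, $r_m$ in \eqref{rec} does not involve $y_1$, and starting the recursion at $r$ multiplies $r_m$ by a factor between $1$ and $1+ry_1$. So $f_m(r)\le\GG_m\,\EE(1+rG)^{|u+v|}$, where $G\simeq\Ga(\alpha+u)$.

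\smallskip
\emph{Step 1: $\GG_{m+1}/\GG_m\to\la$.} The function
\[
\frac{f_1(r)}{f_0(r)}=\int\Bigl(\frac{r^{-1}+y}{x}\Bigr)^{-u-v}\gamma(\dd x,\dd y)
\]
is monotone. By Lemma~\ref{L:mono}, the functions $f_{m+1}/f_m$, $m\ge1$, are monotone on $[0,\infty)$, all in the same direction. The value of $f_{m+1}/f_m$ at the endpoint $0$ is $\GG_{m+1}/\GG_m$, while
\[
\frac{\GG_{m+2}}{\GG_{m+1}}=\frac{Tf_{m+1}(0)}{Tf_m(0)}
\]
is a weighted average of its values. Hence the sequence $\GG_{m+1}/\GG_m$ is monotone. Its limit must equal $\lim\GG_m^{1/m}$, which is $\la$ by Lemma~\ref{L:growth}.

\smallskip
\emph{Step 2: $f_m/h$ is monotone on $[0,\infty)$ for $m\ge1$.} Since $Th=\la h$, Lemma~\ref{L:mono} reduces this to the monotonicity of
\[
\frac{h(r)}{f_0(r)}=r^{v-\mu}\;\EE\,(r^{-1}+V)^{-u-\mu}.
\]
Both factors are monotone. If $\mu=v$, the first is constant. If $\mu=u$, the product is $r^{u+v}$. Otherwise $\mu=0$ and $u,v>0$, and both factors increase.

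\smallskip
\emph{Step 3: comparison of the two measures.} Let $N>k$. Under \eqref{strip}, the first $k$ pairs have law $\GG_N^{-1}f_{N-k}(r_k)\gamma^{\otimes k}$. Its density with respect to the probability measure \eqref{half} is $q(r_k)$, where
\[
q(r)=\frac{\la^kf_{N-k}(r)}{\GG_N\,h(r)},\qquad q(0)=\frac{\la^k\GG_{N-k}}{\GG_N}.
\]
By Step 2, $q-q(0)$ does not change sign. Taking expectations under \eqref{half} and using $\EE q(r_k)=1$, we get
\[
\EE|q(r_k)-1|\le\EE|q(r_k)-q(0)|+|q(0)-1|=2\,|q(0)-1| .
\]
In view of Proposition~\ref{P:half}, the total variation distance in Theorem~\ref{T2} is therefore at most
\begin{equation}\label{TV}
\bigl|\la^k\GG_{N-k}/\GG_N-1\bigr|,
\end{equation}
which tends to $0$ by Step 1. \qed

\begin{proof}[Proof of Lemma \ref{L:mono}]
By exchanging $\phi$ and $\chi$ if necessary, assume that $\phi/\chi$ is nondecreasing. Two nondecreasing functions of one variable are nonnegatively correlated. So the mean of a nondecreasing function cannot decrease when the underlying probability measure is reweighted by a nondecreasing density. We use this twice.

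For $s\ge1$, let
\[
\hat\phi(s)=\int_0^\infty x^{\alpha-u-1}e^{-x}\phi(s/x)\,\dd x=s^{\alpha-u}\int_0^\infty z^{u-\alpha-1}e^{-s/z}\phi(z)\,\dd z,
\]
and define $\hat\chi$ likewise. These are finite because $T\phi(0)=\Gamma(\alpha+u)\hat\phi(1)$ and $T\chi(0)$ are. The ratio $\hat\phi(s)/\hat\chi(s)$ is the mean of $\phi/\chi$ under the density proportional to $z^{u-\alpha-1}e^{-s/z}\chi(z)$. Increasing $s$ reweights this density by an increasing function, so $\hat\phi/\hat\chi$ is nondecreasing.

Next, $T\phi(r)=\int_0^\infty y^{\alpha+u-1}e^{-y}\hat\phi(1+ry)\,\dd y$. For $r>0$, the ratio $T\phi(r)/T\chi(r)$ is thus the mean of $(\hat\phi/\hat\chi)(1+z)$ under the density proportional to $z^{\alpha+u-1}e^{-z/r}\hat\chi(1+z)$. It is nondecreasing in $r$ for the same reason, and it is at least $\hat\phi(1)/\hat\chi(1)=T\phi(0)/T\chi(0)$.
\end{proof}

\begin{remark}
The proof also gives a rate. By Step 1, the numbers $\log(\GG_{m+1}/(\la\GG_m))$ have constant sign and nonincreasing modulus. Their sum over $1\le m<N$ is $O(\sqrt N)$ by Lemma~\ref{L:growth}, so the last $k$ of them sum to $O(k/\sqrt N)$. By \eqref{TV}, the distance in Theorem~\ref{T2} is $O(k/\sqrt N)$, uniformly in $k<N$.
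\end{remark}

\subsection{Proof of Theorem \ref{T3}}
We expand in eigenfunctions, following the scheme that Barraquand \cite{Bar} used on the strip. Here the eigenfunctions are supplied by \eqref{local}.

Let $T_t$ be the operator $T$ with $(\alpha,u)$ replaced by $(\alpha+t,u-t)$, which amounts to multiplying $\gamma$ by $x^{2t}$. For $|\re\eta|<a$ and $r\ge0$, put
\[
H_{a,\eta}(r)=\Gamma(a+\eta)\int_0^\infty z^{a-\eta-1}(1+rz)^{-a-\eta}e^{-z}\,\dd z .
\]
This function is bounded and continuous in $r$, and $H_{a,\eta}(0)=\Gamma(a\pm\eta)$. Since $h=H_{u,\mu}/\Gamma(u\pm\mu)$, Proposition~\ref{P:half} gives
\begin{equation}\label{LT}
\EE\prod_{j=1}^kZ_j^{2t_{j+1}-2t_j}=\EE\prod_{j=1}^k\Bigl(\frac{Z_{j-1}}{Z_j}\Bigr)^{2t_j}=\frac{T_{t_1}\cdots T_{t_k}H_{u,\mu}(0)}{\la^k\,\Gamma(u\pm\mu)}.
\end{equation}
For real $s$ we have
\begin{equation}\label{dom}
|H_{a,\ii s}|\le\frac{|\Gamma(a+\ii s)|}{\Gamma(a)}\,H_{a,0}\le H_{a,0}.
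\end{equation}
Identity \eqref{local} is algebraic, so it holds with $(\alpha+t,u-t,\ii s)$ in place of $(\alpha,u,\mu)$. For $0<t<u$ both sides are absolutely integrable, and
\begin{equation}\label{eigen}
T_tH_{u-t,\ii s}=|\Gamma(\alpha+t+\ii s)|^2\,H_{u-t,\ii s}.
\end{equation}

We claim that for real or purely imaginary $\eta$, and $|\re\eta|<t<a$,
\begin{equation}\label{expand}
H_{a,\eta}=\int_0^\infty c_t(\eta,s)\,H_{a-t,\ii s}\,\dd s .
\end{equation}
By Stirling's formula, $c_t(\eta,s)$ grows at most polynomially in $s$, while $|\Gamma(a-t+\ii s)|$ decays exponentially. So \eqref{dom} shows that the right side is continuous in $r$, and that it is at most a constant times $H_{a-t,0}$ even with absolute values under the integral. Euler's beta integral gives
\[
\int_0^\infty r^{p-1}H_{a,\eta}(r)\,\dd r=\Gamma(p)\,\Gamma(a-p\pm\eta),\qquad 0<p<a-|\re\eta| .
\]
For $0<p<a-t$, the Mellin transform of the right side of \eqref{expand} is therefore
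\[
\Gamma(p)\int_0^\infty c_t(\eta,s)\,|\Gamma(a-t-p+\ii s)|^2\,\dd s=\Gamma(p)\,\Gamma(a-p\pm\eta),
\]
by \eqref{beta}. Uniqueness of Mellin transforms proves \eqref{expand}.

Combining \eqref{expand} and \eqref{eigen}, with the same domination, we get for $0\le t'<t<u$ and $|\re\eta|<t-t'$ that
\begin{equation}\label{step}
T_tH_{u-t',\eta}=\int_0^\infty c_{t-t'}(\eta,s)\,|\Gamma(\alpha+t+\ii s)|^2\,H_{u-t,\ii s}\,\dd s .
\end{equation}
Apply this in \eqref{LT} with $(t,t',\eta)=(t_j,t_{j+1},\eta_{j+1})$ for $j=k,\dots,1$, and use $H_{u-t_1,\ii s_1}(0)=|\Gamma(u-t_1+\ii s_1)|^2$. The result is the asserted formula.

To justify Fubini's theorem at each stage, note that by \eqref{beta} the positive weight in \eqref{step} has finite mass $\Gamma(\alpha+2t-t'\pm\eta)$, which is bounded over imaginary $\eta$. So $T_{t_j}$, $j<k$, is applied to an integral of the functions $H_{u-t_{j+1},\ii s}$ against a finite measure. These functions are dominated by $H_{u-t_{j+1},0}$, whose image under $T_{t_j}$ is finite by \eqref{step}. \qed

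\appendix
\section{A useful integral}
Let $A,B,C$ be positive, except that two of them may be complex conjugates with positive real part. The beta integral of de Branges \cite{dB}, see \cite[(1.6.12)]{KLS}, states that
\[
\frac1{2\pi}\int_0^\infty\frac{|\Gamma(A+\ii s)\Gamma(B+\ii s)\Gamma(C+\ii s)|^2}{|\Gamma(2\ii s)|^2}\,\dd s=\Gamma(A+B)\Gamma(A+C)\Gamma(B+C).
\]
With $A=t+\eta$ and $B=t-\eta$, where $\eta$ is real or purely imaginary and $t>|\re\eta|$, it reads
\begin{equation}\label{beta}
\int_0^\infty c_t(\eta,s)\,|\Gamma(C+\ii s)|^2\,\dd s=\Gamma(C+t\pm\eta),\qquad C>0 .
\end{equation}

\end{document}
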